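\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newenvironment{items}{\begin{enumerate}
  \renewcommand{\labelenumi}{\rm(\roman{enumi})}}{\end{enumerate}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\cb}{{\mathrm{cb}}}
\newcommand{\Tensor}{\mathbin{\hat{\otimes}}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\VN}{\operatorname{VN}}

\title{Multiplication, asymmetry, and amenability\\
for operator Fig\`a-Talamanca--Herz algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
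\maketitle

\begin{abstract}
Let $G$ be a locally compact group, and let $p,q\in(1,\infty)$. By a theorem of V.\ Runde, $OA_q(G)$ multiplies $OA_p(G)$ completely contractively if $q$ lies between $2$ and $p$. For amenable $G$ and $p\neq2$, we show that multiplication remains completely bounded up to the conjugate exponent $p'$ if and only if $G$ is virtually abelian. The same condition is equivalent to $A_p(G)=A_{p'}(G)$, which settles the asymmetry problem for convolution norms on all amenable groups. For elementary amenable groups, and for almost connected amenable groups, we find every pair $(p,q)$ for which the multiplication and inclusion theorems hold. Finally, for arbitrary $G$ and $p$, we prove that operator amenability of $OA_p(G)$ and amenability of $A_p(G)$ are each equivalent to $G$ being virtually abelian. This disproves a conjecture of Runde and extends the Forrest--Runde theorem to all $p$.
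\end{abstract}

\section*{Introduction}

Let $G$ be a locally compact group. When C.\ Herz proved that $A_p(G)$ is an algebra, he obtained more: $A_q(G)A_p(G)\subset A_p(G)$ for all $q$ between $2$ and $p$, so that $A_q(G)\subset A_p(G)$ if $G$ is amenable (\cite{Her1}). In \cite{Run1}, V.\ Runde built algebras $OA_p(G)$ from G.\ Pisier's operator $L^p$-spaces. His main theorem states that, in the same range, multiplication
\[
  OA_q(G)\Tensor OA_p(G)\to OA_p(G)
\]
is completely contractive. A.\ Lambert, M.\ Neufang, and Runde later gave a completely bounded version of Herz's results for an operator space structure on $A_p(G)$ itself, again in this range (\cite{LNR}).

For abelian $G$, Herz's range can be doubled so that it reaches the conjugate exponent $p'$. The work of M.\ Cowling and J.\ Fournier shows that, for infinite $G$, the inclusion never extends further (\cite{CF}). Whether it extends as far as $p'$ is the \emph{asymmetry problem}: are the norms of convolution operators on $L^p(G)$ and on $L^{p'}(G)$ equivalent? Negative answers were found by D.\ Oberlin and by Herz for certain products of finite groups (\cite{Obe}, \cite{Her3}), by N.\ Lohou\'e for non-compact semisimple groups (\cite{Loh}), and by A.\ Dooley, S.\ Gupta, and F.\ Ricci for non-abelian connected Lie groups (\cite{DGR}). Stronger forms of asymmetry for particular groups appear in \cite{BF} and \cite{Man}. All of this work uses the structure of the groups concerned, and we know of no earlier result that covers general amenable groups.

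A related question concerns amenability. B.\ Forrest and Runde proved that $A(G)=A_2(G)$ is amenable precisely when $G$ is \emph{virtually abelian}, i.e.\ has an abelian subgroup of finite index (\cite{FR}). For $p\neq2$, the closest result that we know is that $A_p(G)$ is $1$-amenable precisely when $G$ is abelian (\cite{Run2}). In the closing remarks of \cite[Section 4]{Run1}, it is conjectured that the identity $A(G)\to OA_2(G)$ is completely contractive for amenable $G$. This would make $OA_p(G)$ operator amenable for all such $G$.

We prove the following.
\begin{enumerate}
\item Let $G$ be elementary amenable, or amenable and almost connected; this includes all solvable, all locally finite, and all compact groups. Then the multiplication and inclusion theorems of Herz and Runde hold, with some constant, in exactly three cases: $q$ lies between $2$ and $p$; $G$ is virtually abelian and $q$ lies between $p'$ and $p$; or $G$ is finite (Theorem \ref{range}).
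\item Let $G$ be any amenable group, and let $p\neq2$. Then these theorems extend to $q=p'$ if and only if $G$ is virtually abelian (Theorem \ref{asym}).
\item Let $G$ and $p$ be arbitrary. Then $OA_p(G)$ is operator amenable if and only if $A_p(G)$ is amenable, if and only if $G$ is virtually abelian (Theorem \ref{amen}). Hence Runde's conjecture fails for every amenable group that is not virtually abelian.
\end{enumerate}

\section{Preliminaries}

Throughout, $G$ is a locally compact group with left Haar measure, $G_d$ is the underlying discrete group, and $\lambda=\lambda_p$ is the left regular representation on $L^p(G)$. Unless stated otherwise, $p,q\in(1,\infty)$. The word ``between'' includes the endpoints.

\subsection{The algebras $A_p(G)$ and $OA_p(G)$}

We write $\Tensor$ for the projective tensor product of operator spaces (\cite{ER}). The operator space $OL^p(G)$ is obtained by complex interpolation, at each matrix level, between $\min L^\infty(G)$ and $\max L^1(G)$. Its dual under the bilinear pairing is $OL^{p'}(G)$. The space $OL^2(G)$ is homogeneous, i.e.\ norm and $\cb$-norm agree for all operators on it, and the canonical map $OL^2(G)\Tensor OL^2(G)\to OL^2(G\times G)$ is completely contractive. For these facts, see \cite{Pis} and \cite[Sections 2 and 3]{Run1}.

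Consider the map that sends $\xi\otimes\eta\in L^p(G)\otimes L^{p'}(G)$ to the function $x\mapsto\langle\lambda(x)\eta,\xi\rangle$. Its range on the projective Banach space tensor product is $A_p(G)$, and its range on $OL^p(G)\Tensor OL^{p'}(G)$ is $OA_p(G)$; both carry the quotient structure. The inclusions $A_p(G)\subset OA_p(G)\subset{\cal C}_0(G)$ are contractive with dense range. We put $\check\phi(x):=\phi(x^{-1})$. The map $\phi\mapsto\check\phi$ is a complete isometry of $OA_p(G)$ onto $OA_{p'}(G)$ (\cite[Proposition 2.4]{Run1}).

The next statement collects \cite[Theorem 4.7, Corollary 4.9, and Theorem 4.10]{Run1} and their classical models from \cite{Her1} and \cite{Her2}.

\begin{theorem}\label{known}
Let $q$ lie between $2$ and $p$.
\begin{items}
\item Multiplication $OA_q(G)\Tensor OA_p(G)\to OA_p(G)$ is completely contractive.
\item If $G$ is amenable, then $A_q(G)\subset A_p(G)$ and $OA_q(G)\subset OA_p(G)$, contractively and with dense range.
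\item If $G$ is amenable, then $A_p(G)$ has an approximate identity bounded by one. If $OA_p(G)$ has a bounded approximate identity, then $G$ is amenable.
\end{items}
\end{theorem}

\subsection{Convolution norms}

We identify the group ring $\C G$ with the finitely supported measures on $G$. Let ${\cal S}^p$ be the Schatten class on $\ell^2$, and let $X_p:=L^p(G,{\cal S}^p)$. For $k\in\C G$, put
\[
  N_p(k):=\|\lambda_p(k)\|_{{\cal B}(L^p(G))}\qquad\text{and}\qquad
  N_p^\cb(k):=\|\lambda_p(k)\|_{{\cal CB}(OL^p(G))}.
\]
By \cite[Proposition 2.4]{Pis}, $N_p^\cb(k)$ is the norm of $f\mapsto k\ast f$ on $X_p$. Duality gives $N_p(\check k)=N_{p'}(k)$ and $N^\cb_p(\check k)=N^\cb_{p'}(k)$. The norms of $k$ as a functional on $A_p(G)$ and on $OA_p(G)$ are $N_{p'}(k)$ and $N^\cb_{p'}(k)$, respectively. Moreover,
\begin{equation}\label{discrete}
  \|k\xi\|_{\ell^p}\leq N_p(k)\|\xi\|_{\ell^p}\qquad(k,\xi\in\C G).
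\end{equation}
To see this, apply $\lambda_p(k)$ to $\xi\ast1_U$, where $U$ is a compact neighborhood of the identity so small that the finitely many translates involved are disjoint.

\subsection{Groups}

An \emph{FC-group} is a group whose conjugacy classes are finite. The \emph{FC-center} of a group is the characteristic subgroup of all elements with a finite conjugacy class. The \emph{elementary amenable} groups are those obtained from finite and abelian groups by iterating extensions and directed unions (\cite{Cho}). We say that a discrete group $\Gamma$ \emph{satisfies $S_{2d}$} if $\C\Gamma$ satisfies the standard polynomial identity of degree $2d$. We shall use the following results.
\begin{description}
\item[(G1)] No group is a finite union of cosets of subgroups of infinite index (\cite{Neu}).
\item[(G2)] If $\Gamma$ has an abelian subgroup of index at most $d$, or if $\Gamma$ is finite with all irreducible degrees at most $d$, then $\Gamma$ satisfies $S_{2d}$. If $\Gamma$ satisfies $S_{2d}$, then it has an abelian subgroup whose index is bounded in terms of $d$ (\cite{IP}).
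\item[(G3)] If $\Gamma$ is not virtually abelian, then $\VN(\Gamma)$ has a non-zero summand of type $\mathrm{II}_1$ (\cite{Kan}).
\item[(G4)] A non-discrete locally compact group has an infinite abelian subgroup. For compact groups, this is \cite[Theorem 2]{Zel}. In general, the group contains an infinite compact subgroup or a non-trivial one-parameter subgroup (\cite{MZ}).
\end{description}

\section{Reduction to an inequality for convolution norms}

All our negative results on multiplication and inclusion come from violating the following condition: there is $C>0$ such that
\[
  N_q(k)\leq C\,N_p^\cb(k)\qquad(k\in\C G).\tag*{$(D_{p,q})$}
\]
Replacing $k$ by $\check k$ shows that $(D_{p,q})$ and $(D_{p',q'})$ are equivalent. We may thus always suppose that $p\geq2$.

\begin{lemma}\label{reduce}
Suppose that $A_q(G)\subset OA_p(G)$, or that $G$ is amenable and $A_q(G)A_p(G)\subset OA_p(G)$. Then $(D_{p,q})$ holds.
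\end{lemma}

\begin{proof}
In the first case, the inclusion is bounded by the closed graph theorem, and duality yields $(D_{p',q'})$. In the second case, the closed graph theorem and uniform boundedness provide $C$ with
\[
  |\langle\phi\psi,k\rangle|\leq C\|\phi\|_{A_q(G)}\|\psi\|_{A_p(G)}N_{p'}^\cb(k).
\]
Let $\psi$ run through an approximate identity bounded by one. It tends to $1$ pointwise, and we again obtain $(D_{p',q'})$.
\end{proof}

In the positive direction, we have:

\begin{proposition}\label{va}
Let $G$ be virtually abelian. Then $A_p(G)=A_{p'}(G)$, and the identity is a complete isomorphism of $OA_p(G)$ and $OA_{p'}(G)$. Consequently, Theorem \ref{known}{\rm(i)} and {\rm(ii)} hold, up to constants, for all $q$ between $p'$ and $p$.
\end{proposition}

\begin{proof}
Taking a closure, we find an open abelian subgroup $H$ of finite index $n$; in particular, $G$ is unimodular. Inversion is a measure preserving automorphism of $H$, so that $\phi\mapsto\check\phi$ is a complete isometry of $OA_p(H)$ onto itself. Hence $OA_p(H)=OA_{p'}(H)$.

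Translations are complete isometries of $OA_p(G)$, and extension by zero is a complete contraction from $OA_p(H)$ to $OA_p(G)$. Let $Hx_1,\dots,Hx_n$ be the right cosets of $H$, and put $\xi_j(h):=\xi(hx_j)$ for $h\in H$. Then
\[
  \langle\lambda(h)\eta,\xi\rangle=\sum_{j=1}^n\langle\lambda(h)\eta_j,\xi_j\rangle\qquad(h\in H),
\]
so that restriction to $H$ is completely bounded. Therefore $\phi\mapsto(\phi(\,\cdot\,x_j)|_H)_{j=1}^n$ is a complete isomorphism of $OA_p(G)$ onto $OA_p(H)^n$, and it does not depend on $p$. The same argument applies to $A_p(G)$. For the last claim, note that $q$ or $q'$ lies between $2$ and $p$.
\end{proof}

We next recall the Rudin--Shapiro construction, in matrix form. Let $n\geq2$, and let $g_1,\dots,g_{n-1}\in G$. We call
\[
  W:=\{g_1^{\epsilon_1}\cdots g_{n-1}^{\epsilon_{n-1}}:\epsilon_1,\dots,\epsilon_{n-1}\in\{0,1\}\}
\]
an \emph{$n$-cube} if it has $2^{n-1}$ elements. Any group with more than $4^n$ elements contains one: choose $g_j$ outside $V^{-1}V$, where $V$ is the set of products formed from $g_1,\dots,g_{j-1}$. Given an $n$-cube, put
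\[
  P:=\begin{pmatrix}1&1\\1&-1\end{pmatrix}\qquad\text{and}\qquad
  R_W:=P\diag(1,g_1)P\cdots P\diag(1,g_{n-1})P\in\M_2(\C G).
\]
Each entry of $R_W$ takes the values $\pm1$ on $W$ and vanishes elsewhere. For $r\in[2,\infty)$, interpolation between the exponents $2$ and $\infty$ shows that $P$ has norm at most $2^{1/r'}$ on $X_r\oplus_rX_r$. Hence
\begin{equation}\label{RS}
  \|R_W\|_{{\cal B}(X_r\oplus_rX_r)}\leq2^{n/r'}.
\end{equation}
Thus the argument of \cite{CF} carries over to $\cb$-norms:

\begin{lemma}\label{outer}
If $G$ is infinite and $(D_{p,q})$ holds, then $q$ lies between $p'$ and $p$.
\end{lemma}

\begin{proof}
Suppose that $p\geq2$, and let $\rho$ be an entry of $R_W$ for an $n$-cube $W$. Apply (\ref{discrete}) with $\xi=1$ to $\rho$ and to $\check\rho$. This gives $2^{(n-1)/\min\{q,q'\}}\leq N_q(\rho)\leq C2^{n/p'}$. Now let $n\to\infty$.
\end{proof}

\section{The exact range of the multiplication theorem}

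\begin{definition}
A \emph{staircase of length $m$} is an element of $\C G$ of the form
\[
  k=\sum_{i=1}^m\frac{1+a_1}{2}\cdots\frac{1+a_{i-1}}{2}\,\frac{1-a_i}{2}\,y_i,
\]
where $a_i=c_ix_i$ with $c_i\in\T$ and $x_i,y_i\in G$.
\end{definition}

Staircases behave like sums of martingale differences, and the usual proof of martingale type $2$ applies to them.

\begin{lemma}\label{smooth}
If $p\geq2$ and $k$ is a staircase of length $m$, then $N_p^\cb(k)\leq\sqrt{(p-1)m}$.
\end{lemma}

\begin{proof}
Any two simple functions in $X_p$ lie in a subspace that embeds isometrically into ${\cal S}^p$, as block diagonal matrices. The inequality of Ball, Carlen, and Lieb (\cite[Theorem 1]{BCL}) therefore yields
\[
  \left(\frac{\|g+h\|+\|g-h\|}{2}\right)^2\leq\|g\|^2+(p-1)\|h\|^2\qquad(g,h\in X_p).
\]
Put $k_{m+1}:=0$ and $k_i:=\frac12(k_{i+1}+y_i)+\frac12a_i(k_{i+1}-y_i)$. Then $k_1=k$, and
$\|k_i\ast f\|^2\leq\|k_{i+1}\ast f\|^2+(p-1)\|f\|^2$ for $f\in X_p$.
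\end{proof}

To violate $(D_{p,q})$ for $q<2\leq p$, it thus suffices to find staircases with $N_q(k)$ of order $m^{1/q}$.

\begin{proposition}\label{FC}
If $(D_{p,q})$ holds with $q<2\leq p$, then every FC-subgroup of $G_d$ is virtually abelian.
\end{proposition}

\begin{proof}
Assume that $\Gamma$ is an FC-subgroup which is not virtually abelian. The centralizer in $\Gamma$ of a finite subset has finite index, and so is not abelian. Given $m$, we can therefore choose $x_1,y_1,\dots,x_m,y_m\in\Gamma$ such that $x_iy_i\neq y_ix_i$, whereas any two elements with different indices commute.

Let $K$ be the abelian group generated by $x_1,\dots,x_m$, and let $F\subset K$ be finite and non-empty. For $\chi\in\hat K$, put
\[
  \xi:=\sum_{t\in F}\overline{\chi(t)}\,t,\qquad a_i:=\overline{\chi(x_i)}\,x_i,\qquad
  \zeta_i:=\frac{1-a_i}{2}\,y_i\xi,
\]
and let $k$ be the corresponding staircase. We have $\|a_j\xi-\xi\|_{\ell^q}^q=|x_jF\triangle F|$, and $a_j$ commutes with $(1-a_i)y_i$ for $j<i$. Taking for $F$ a suitable F{\o}lner set, we obtain
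\[
  \Big\|k\xi-\sum_{i=1}^m\zeta_i\Big\|_{\ell^q}\leq|F|^{1/q}\qquad(\chi\in\hat K).
\]
The elements of $\{1,x_i\}y_iK$ commute with $x_j$ exactly when $j\neq i$, so the $\zeta_i$ have disjoint supports. Since $\|\zeta_i\|_{\ell^\infty}\leq1$,
\[
  \|\zeta_i\|_{\ell^q}^q\geq\|\zeta_i\|_{\ell^2}^2
  =\frac{|F|}{2}-\frac12\operatorname{Re}
  \sum_{\substack{t,t'\in F\\ x_iy_it=y_it'}}\overline{\chi(x_it)}\chi(t').
\]
In this sum, $t'\neq x_it$ because $x_iy_i\neq y_ix_i$. Hence the sum has mean zero over $\hat K$, and there is $\chi$ with $\sum_i\|\zeta_i\|_{\ell^q}^q\geq m|F|/2$. By (\ref{discrete}), $N_q(k)\geq(m/2)^{1/q}-1$. For large $m$, this contradicts Lemma \ref{smooth} and $(D_{p,q})$.
\end{proof}

A second source of staircases is provided by long orbits of characters.

\begin{definition}
For a discrete group $\Gamma$, let $\beta(\Gamma)$ be the supremum, over all amenable subgroups $K$ and all homomorphisms $\chi\colon K\to\T$, of the number of distinct characters $\chi(y^{-1}\cdot y)$ with $y$ in the normalizer of $K$.
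\end{definition}

If $\Gamma$ is amenable, then $\beta$ does not increase on passing to subgroups or quotients.

\begin{proposition}\label{orbit}
For each $m\in\N$, there is $L\in\N$ with the following property. If $\beta(G_d)\geq L$, or if $G$ is a Lie group with non-abelian Lie algebra, then, for each $q$, there is a staircase $k$ of length $m$ with $N_q(k)\geq m^{1/q}/5$.
\end{proposition}

\begin{proof}
Let $M$ be the size of a finite $\frac1{4m}$-net in $\T$, and put $L:=2M^m$. Let $\Lambda_1$ be a set of at least $L$ homomorphisms from a group $K$ to $\T$. We claim that there are $\chi_i\in\Lambda_1$, $z_i\in K$, and $c_i\in\T$, for $i=1,\dots,m$, such that
\begin{equation}\label{triang}
  |c_i\chi_i(z_i)-1|\geq\frac12\qquad\text{and}\qquad
  |c_j\chi_i(z_j)-1|\leq\frac1{4m}\quad(j<i).
\end{equation}
Given $\Lambda_j$, take distinct $\chi,\chi'\in\Lambda_j$. The range of $\bar\chi\chi'$ is a non-trivial subgroup of $\T$, so there is $z_j$ with $|\chi(z_j)-\chi'(z_j)|\geq1$. Choose $c_j$ such that
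\[
  \Lambda_{j+1}:=\left\{\psi\in\Lambda_j:|c_j\psi(z_j)-1|\leq\tfrac1{4m}\right\}
\]
has at least $|\Lambda_j|/M$ elements. One of $\chi$ and $\chi'$ can serve as $\chi_j$. This proves the claim. Note that the $\chi_i$ are distinct.

Suppose now that, for each $\epsilon>0$, we can find $x_i,y_i\in G$ and a unit vector $\xi$, either in $L^q(G)$ or in $(\C G,\|\cdot\|_{\ell^q})$, such that the translates $y_i\xi$ have disjoint supports and
\begin{equation}\label{eigen}
  \|x_jy_i\xi-\chi_i(z_j)y_i\xi\|<\epsilon\qquad(i,j=1,\dots,m).
\end{equation}
The staircase with $a_i=c_ix_i$ then maps $\xi$ to within $m^2\epsilon$ of $\sum_i\alpha_iy_i\xi$, where $|\alpha_i|\geq\frac14(1-\frac1{8m})^m\geq\frac7{32}$ by (\ref{triang}). For small $\epsilon$, this gives $N_q(k)\geq m^{1/q}/5$. It remains to arrange (\ref{eigen}).

If $\beta(G_d)\geq L$, let $\Lambda_1$ be an orbit of size at least $L$ of a character $\chi$ of an amenable subgroup $K$. Write $\chi_i=\chi(y_i^{-1}\cdot y_i)$; the cosets $y_iK$ are then distinct. Take $x_j:=z_j$ and $\xi:=|F|^{-1/q}\sum_{t\in F}\overline{\chi(t)}\,t$ for a sufficiently invariant finite set $F\subset K$.

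If $G$ has a non-abelian Lie algebra $\mathfrak g$, then some $\ell\in{\mathfrak g}^\ast$ has an infinite coadjoint orbit. Let $K:=({\mathfrak g},+)$, and let $\Lambda_1$ consist of the characters $z\mapsto\exp(-\mathrm{i}\ell(\operatorname{Ad}(y^{-1})z))$ with $y\in G$. Let $y_i$ correspond to $\chi_i$. Choose a smooth function $\sigma\colon G\to{\mathbb R}$ with differential $\ell$ at the identity. For a compact neighborhood $U$ of the identity and $t>0$, put
\[
  \xi:=|U|^{-1/q}1_Ue^{\mathrm{i}t\sigma}\qquad\text{and}\qquad x_j:=\exp(z_j/t).
\]
With $Y:=\operatorname{Ad}(y_i^{-1})z_j$, we have $x_jy_i=y_i\exp(Y/t)$. As $t\to\infty$, the functions $u\mapsto t\sigma(\exp(-Y/t)u)-t\sigma(u)$ converge locally uniformly to a continuous function whose value at the identity is $-\ell(Y)$. So the supports are disjoint and (\ref{eigen}) holds if we first take $U$ small and then $t$ large.
\end{proof}

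The next lemma is purely algebraic. It is the only place where we appeal to the list of finite simple groups, and it is not used in Sections 4 and 5.

\begin{lemma}\label{groups}
For each $L\in\N$, there is $d\in\N$ such that every elementary amenable group $\Gamma$ with $\beta(\Gamma)\leq L$ satisfies $S_{2d}$.
\end{lemma}

\begin{proof}
In this proof, ``bounded'' means bounded in terms of $L$. We first show that a finite $\Gamma$ has an abelian subgroup of bounded index.

\emph{Finite metabelian groups.} By (G2), it is enough to show that each irreducible representation $\pi$ has degree at most $\beta(\Gamma)$. We may suppose that $\pi$ is faithful. Let $A$ be a maximal abelian subgroup containing $[\Gamma,\Gamma]$, and let $\chi$ be a constituent of $\pi|_A$. The stabilizer $I$ of $\chi$ contains $[\Gamma,\Gamma]$, so it is normal and fixes all conjugates of $\chi$. Hence $\pi(I)$ commutes with $\pi(A)$, and $I=A$. By Clifford's theorem, $\pi$ is induced from $\chi$, and its degree is the size of the orbit of $\chi$.

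\emph{Finite solvable groups.} Induction on the derived length gives an abelian subgroup whose index is bounded in terms of $L$ and that length: factor out the last non-trivial derived subgroup, and apply the metabelian case to the preimage of an abelian subgroup. We thus need to bound the derived length.

Let $A$ be an abelian normal subgroup of a quotient of $\Gamma$. Then $\Gamma/C_\Gamma(A)$ acts faithfully on $\hat A$ with orbits of size at most $L$, and so has bounded derived length. A nilpotent group has a self-centralizing abelian normal subgroup. Applying the observation to the Fitting subgroup $F$ in place of $\Gamma$, we see that $F$ has bounded derived length. By Gasch\"utz's theorem (\cite[III.4]{Hup}), the quotient of $F$ by the Frattini subgroup of $\Gamma$ is abelian and has centralizer $F$. So $\Gamma/F$ has bounded derived length as well.

\emph{Finite groups.} It suffices to bound the index of the solvable radical. The quotient by this radical embeds into the automorphism group of its socle, which is a product of $s$ non-abelian simple groups. Each factor contains a minimal non-abelian subgroup. Such a subgroup is metabelian by the Miller--Moreno theorem, so it has $\beta\geq2$ by the first step. Taking products of characters gives $2^s\leq L$.

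By the classification (\cite{Wil}), a large finite simple group has a subquotient which is a large alternating group, or is $\mathrm{PSL}_2$ or a Suzuki group over a large field. Each of these contains a group ${\mathbb F}\rtimes B$, where $\mathbb F$ is a large finite field and $B$ is a group of order at least $(|{\mathbb F}|-1)/2$ acting freely on ${\mathbb F}\setminus\{0\}$. Then $B$ also acts freely on the non-trivial characters of $\mathbb F$, so that $|B|\leq L$. Hence the socle has bounded order.

By (G2), we can now fix $d$ such that all finite groups with $\beta\leq L$ satisfy $S_{2d}$.

\emph{The general case.} We argue by induction on the construction of $\Gamma$. Abelian groups satisfy $S_{2d}$, and the identity passes to directed unions. If $\Gamma$ is an extension of groups for which the claim holds, then (G2) gives a normal subgroup $N$ such that $N$ and $\Gamma/N$ are virtually abelian. The center $A$ of the FC-center of $N$ is normal in $\Gamma$ and has finite index in $N$. The finitely generated subgroups of $\Gamma/A$ are virtually abelian. So those of $\Gamma$ are virtually metabelian, and thus residually finite (\cite{Hal}). Their finite quotients satisfy $S_{2d}$, and therefore so does $\Gamma$.
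\end{proof}

\begin{theorem}\label{range}
Let $G$ be a locally compact group such that $G_d$ is elementary amenable, or such that $G$ is amenable and almost connected. Then the following are equivalent for $p,q\in(1,\infty)$:
\begin{items}
\item Multiplication is a completely bounded map $OA_q(G)\Tensor OA_p(G)\to OA_p(G)$.
\item $OA_q(G)\subset OA_p(G)$.
\item $A_q(G)\subset A_p(G)$.
\item $A_q(G)A_p(G)\subset OA_p(G)$.
\item $q$ lies between $2$ and $p$; or $G$ is virtually abelian and $q$ lies between $p'$ and $p$; or $G$ is finite.
\end{items}
\end{theorem}

\begin{proof}
By Theorem \ref{known} and Proposition \ref{va}, (v) implies (i), (ii), and (iii), and each of these implies (iv).

(iv) $\Longrightarrow$ (v): By Lemma \ref{reduce}, $(D_{p,q})$ holds with some constant $C$. Suppose that $p\geq2$. In view of Lemma \ref{outer}, we must show that $G$ is virtually abelian if $q<2$. Fix $m$ with $m^{1/q}/5>C\sqrt{(p-1)m}$. Let $L$ be as in Proposition \ref{orbit} and $d$ as in Lemma \ref{groups}.

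Let $N$ be a compact normal subgroup of $G$. Every staircase over $G/N$ lifts to a staircase over $G$, and $L^q(G/N)$ is an invariant subspace of $L^q(G)$. By Lemma \ref{smooth}, all staircases of length $m$ over $G/N$ thus satisfy $N_q(k)<m^{1/q}/5$. By Proposition \ref{orbit}, $\beta((G/N)_d)\leq L$, and if $G/N$ is a Lie group, its Lie algebra is abelian.

If $G_d$ is elementary amenable, take $N$ trivial and apply Lemma \ref{groups} and (G2). If $G$ is almost connected, there are arbitrarily small $N$ such that $G/N$ is a Lie group with finitely many components (\cite{MZ}). These quotients are virtually abelian, and so satisfy $S_{2d}$ by Lemma \ref{groups}. Each finite subset of $G$ injects into one of them. Hence $G_d$ satisfies $S_{2d}$, and (G2) applies again.
\end{proof}

\section{Asymmetry on arbitrary amenable groups}

For $q=p'$, we can do without structure theory. The idea is that convolution with a Rudin--Shapiro measure and convolution with an almost invariant probability measure have almost disjoint ranges in $X_p$ if $p>2$. Products of operator valued functions below are pointwise.

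\begin{lemma}\label{disjoint}
Let $p>2$ and $\epsilon>0$. Then the following holds for all sufficiently large $n$. If $W$ is an $n$-cube, $\rho$ is an entry of $R_W$, and $\mu\in\C G$ is a probability measure with
\begin{equation}\label{reiter}
  \sum_{w\in W}\|w\mu-\mu\|_{\ell^1}\leq1,
\end{equation}
then
\[
  \|(\mu\ast f)(\rho\ast g)\|_{X_{p/2}}\leq\epsilon\,2^{n/p'}\|f\|_{X_p}\|g\|_{X_p}\qquad(f,g\in X_p).
\]
\end{lemma}

\begin{proof}
For $r\in[2,\infty)$, let $B_r$ be the norm of the bilinear map $(f,g)\mapsto(\mu\ast f)(\rho\ast g)$ from $X_r\times X_r$ to $X_{r/2}$. H\"older's inequality and (\ref{RS}) give $B_r\leq2^{n/r'}$. For $r=4$, we can do better. Write
\[
  (\mu\ast f)(\rho\ast g)=\rho\ast\big((\mu\ast f)g\big)
  +\sum_{w\in W}\rho(w)\big((\mu-w\mu)\ast f\big)(w\ast g).
\]
Estimate the first term by (\ref{RS}) with exponent $2$, and the second by (\ref{reiter}). This gives
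\[
  B_4\leq2^{n/2}+1\leq2^{1-n/4}\,2^{3n/4}.
\]
Now apply bilinear interpolation (\cite[Theorem 4.4.1]{BL}) between the exponents $4$ and $2$ if $p<4$, and between $4$ and $2p$ if $p>4$. We obtain $B_p\leq2^{(1-n/4)\theta}\,2^{n/p'}$, where $\theta\in(0,1]$ depends on $p$ only.
\end{proof}

In the next proof, non-commutativity enters through the choice of $u_1$ and $u_2$. This choice resembles that of the switching elements in \cite{FHTV}.

\begin{proposition}\label{main}
Let $p>2$, and let $\Delta$ be the FC-center of $G_d$. Suppose that, for each $n\geq2$, some amenable subgroup of $G_d$ contains an $n$-cube whose elements are distinct modulo $\Delta$. Then, for each $m\in\N$, there is $k\in\C G$ with
\[
  N_p^\cb(k)\leq\sqrt{2m}\qquad\text{and}\qquad N_{p'}(k)\geq\tfrac14m^{1/p'}.
\]
In particular, $(D_{p,p'})$ fails.
\end{proposition}

\begin{proof}
Put $s:=p'$ and $\epsilon:=\frac1{4m}$. Take $n$ as in Lemma \ref{disjoint} and $W$ as in the hypothesis. Since $W$ lies in an amenable subgroup, there are a probability measure $\mu\in\C G$ satisfying (\ref{reiter}) and an element $\xi\in\C G$ with $\|\xi\|_{\ell^s}=1$ and $\|\mu\xi\|_{\ell^s}\geq\frac12$. We define columns $T_j\in(\C G)^2$ by $T_0:=0$ and
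\[
  T_{j+1}:=\begin{pmatrix}\mu\\0\end{pmatrix}+2^{-n/s}R_W\diag(u_1,u_2)\,T_j,
\]
where $u_1,u_2\in G$ depend on $j$ and are chosen as follows.

Let $F$ be a finite set that supports both entries of $T_j\xi$. For distinct $w,w'\in W$, the sets $wuF$ and $w'uF$ meet only if $u^{-1}w^{-1}w'u\in FF^{-1}$. The elements $u$ with this property fill finitely many cosets of the centralizer of $w^{-1}w'$, which has infinite index because $w^{-1}w'\notin\Delta$. Also, $WuF$ meets a given finite set for only finitely many $u$, and $G$ is infinite. Applying (G1) twice, we find $u_1$ and $u_2$ such that the support of $\mu\xi$ and the sets $wu_lF$, for $w\in W$ and $l=1,2$, are pairwise disjoint.

\emph{The lower estimate.} Each entry of $R_W$ has $2^{n-1}$ coefficients of modulus one. Disjointness thus gives, in $\ell^s\oplus_s\ell^s$,
\[
  \|T_{j+1}\xi\|^s=\|\mu\xi\|^s+2^{-n}\cdot2\cdot2^{n-1}\|T_j\xi\|^s\geq2^{-s}+\|T_j\xi\|^s.
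\]
So one of the two entries $k$ of $T_m$ satisfies $\|k\xi\|_{\ell^s}\geq\frac12(m/2)^{1/s}$. By (\ref{discrete}), $N_s(k)\geq\frac14m^{1/s}$.

\emph{The upper estimate.} Let $t_j$ be the norm of $T_j\colon X_p\to X_p\oplus_pX_p$. By (\ref{RS}), $t_j\leq j$. For $f\in X_p$ of norm one, put
\[
  v:=\begin{pmatrix}\mu\ast f\\0\end{pmatrix},\qquad
  g:=(\diag(u_1,u_2)T_j)\ast f,\qquad h:=2^{-n/s}R_W\ast g.
\]
We regard these as ${\cal S}^p$-valued functions on $G\times\{1,2\}$. Then $\|v\|_p\leq1$ and $\|h\|_p\leq\|g\|_p\leq t_j$. Since $\mu$ is real, the pointwise adjoint of $\mu\ast f$ is $\mu\ast f^\ast$, and Lemma \ref{disjoint} yields
\[
  \|v^\ast h\|_{p/2}\leq\epsilon(\|g_1\|_p+\|g_2\|_p)\leq2\epsilon t_j.
\]
For $j<m$, it follows that
\[
  \|v+h\|_p^2=\|(v+h)^\ast(v+h)\|_{p/2}\leq1+t_j^2+4\epsilon t_j\leq t_j^2+2.
\]
Hence $N_p^\cb(k)\leq t_m\leq\sqrt{2m}$.
\end{proof}

\begin{proposition}\label{general}
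Let $G$ be any locally compact group, let $p\neq2$, and suppose that $(D_{p,p'})$ holds. Then $G$ has an open, normal, virtually abelian subgroup $N$ such that the amenable subgroups of $G/N$ are finite and of bounded order.
\end{proposition}

\begin{proof}
Suppose that $p>2$. By Proposition \ref{FC}, the FC-center $\Delta$ is virtually abelian, and so is its closure $N$. Assume that $(G/N)_d$ has amenable subgroups with more than $4^n$ elements for every $n$. Their preimages are amenable subgroups of $G_d$, and they contain $n$-cubes whose elements are distinct modulo $N$. This contradicts Proposition \ref{main}. So the amenable subgroups of $(G/N)_d$ have bounded order. By (G4), $G/N$ is discrete.
\end{proof}

\begin{theorem}\label{asym}
Let $G$ be an amenable, locally compact group, and let $p\in(1,\infty)\setminus\{2\}$. Then the following are equivalent:
\begin{items}
\item $G$ is virtually abelian.
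\item Multiplication is a completely bounded map $OA_q(G)\Tensor OA_p(G)\to OA_p(G)$ for all $q$ between $p'$ and $p$.
\item $OA_p(G)=OA_{p'}(G)$.
\item $A_p(G)=A_{p'}(G)$.
\item $A_{p'}(G)A_p(G)\subset OA_p(G)$.
\item The norms $N_p$ and $N_{p'}$ are equivalent on $\C G$.
\end{items}
\end{theorem}

\begin{proof}
By Proposition \ref{va} and duality, (i) implies all other conditions. Each of those implies $(D_{p,p'})$: this is clear for (vi), and follows from Lemma \ref{reduce} otherwise. The group $G/N$ of Proposition \ref{general} is then discrete and amenable, and hence finite.
\end{proof}

\begin{remark}
For (i), (iii), (iv), and (vi), amenability was used only in the last sentence of the proof. These four conditions are therefore equivalent for every locally compact group that has no infinite discrete quotient of finite exponent.
\end{remark}

\section{Amenability and operator amenability}

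A completely contractive Banach algebra $\mathfrak A$ is operator amenable if and only if it has an \emph{approximate diagonal} (\cite{Rua}). This is a bounded net $(u_\alpha)$ in ${\mathfrak A}\Tensor{\mathfrak A}$ such that $a\cdot u_\alpha-u_\alpha\cdot a\to0$ for all $a\in{\mathfrak A}$, and whose image under multiplication is an approximate identity. Amenability is characterized in the same way with the Banach space tensor product, and so implies operator amenability.

As in \cite{FR}, we exploit inversion in one variable. In place of the idempotent theorem, which is not available for $p\neq2$ (see \cite{Run2}), we construct explicit functionals and estimate them by interpolation.

\begin{lemma}\label{partition}
Let $\Gamma$ be a discrete group which is not virtually abelian. Then there is $\gamma>0$ such that, for each $d\in\N$, there are $b_1,\dots,b_d\in\C\Gamma$ with these properties:
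\begin{items}
\item $b_i\geq0$ and $\sum_ib_i\leq1$ in the full $C^\ast$-algebra $C^\ast(\Gamma)$;
\item $\sum_i\|b_i\|_{\ell^2}^2\geq\gamma$;
\item $\sigma(b_i)\leq1/d$ for each $i$ and each tracial state $\sigma$ of $C^\ast(\Gamma)$.
\end{items}
\end{lemma}

\begin{proof}
Let $\tau$ be the canonical trace of $\VN(\Gamma)$, and let $z$ be the identity of the type $\mathrm{II}_1$ summand. By (G3), $\gamma:=\tau(z)/2>0$. Choose matrix units $(e_{ij})_{i,j=1}^d$ with $\sum_ie_{ii}=z$. The row $(e_{11},e_{21},\dots,e_{d1})$ has norm one. We apply Kaplansky's density theorem in $\M_d(\VN(\Gamma))$, and use that $\M_d(C^\ast(\Gamma))\to\M_d(C^\ast_r(\Gamma))$ is a quotient map. This gives $w_1,\dots,w_d\in\C\Gamma$ with $\sum_iw_iw_i^\ast\leq1$ in $C^\ast(\Gamma)$ and with $w_i$ as close to $e_{i1}$ in $\ell^2$-norm as we please. Put
\[
  h:=\frac1d\sum_{j=1}^dw_j^\ast w_j\qquad\text{and}\qquad b_i:=w_ihw_i^\ast.
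\]
Since $0\leq h\leq1$, we have (i). In $\ell^2$-norm, $h$ is close to $e_{11}$ and $b_i$ is close to $e_{ii}$, which gives (ii). Finally, $\sigma(b_i)\leq\sigma(h)=\frac1d\sigma(\sum_jw_jw_j^\ast)\leq\frac1d$.
\end{proof}

\begin{lemma}\label{measure}
Let $G$ be amenable, and let $b_1,\dots,b_d$ be as in Lemma \ref{partition} for $\Gamma=G_d$. Then there is a compactly supported probability measure $\nu$ on $G$ such that
\begin{equation}\label{average}
  \Big\|\int\lambda_2(y^{-1}b_iy)\,d\nu(y)\Big\|\leq\frac2d\qquad(i=1,\dots,d)
\end{equation}
and, for each bounded continuous function $f$ from $G$ into a Hilbert space,
\begin{equation}\label{bessel}
  \sum_{i=1}^d\int\Big\|\sum_x\overline{b_i(x)}f(xy)\Big\|^2d\nu(y)\leq4\|f\|_\infty^2.
\end{equation}
\end{lemma}

\begin{proof}
Choose a net of non-negative, compactly supported unit vectors $\omega_\alpha\in L^2(G)$ with $\|\lambda(x)\omega_\alpha-\omega_\alpha\|_2\to0$ for all $x\in G$. Put $d\nu_\alpha:=\omega_\alpha^2\,dy$. We show that $\nu_\alpha$ eventually has both properties.

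Assume that (\ref{average}) fails along a subnet, for some fixed $i$. Then there are unit vectors $\zeta_\alpha\in L^2(G)$ such that the states
\[
  a\mapsto\int\big(\lambda_2(a)\lambda_2(y)\zeta_\alpha\,\big|\,\lambda_2(y)\zeta_\alpha\big)\,d\nu_\alpha(y)
\]
of $C^\ast(G_d)$ exceed $2/d$ at $b_i$. Since $\|x\ast\nu_\alpha-\nu_\alpha\|\to0$ for all $x$, any $w^\ast$-cluster point of these states is invariant under conjugation by $G$, and so is tracial. This contradicts Lemma \ref{partition}(iii).

Since $b_i=b_i^\ast$, we have $(b_i\ast(\omega_\alpha f))(y)=\sum_x\overline{b_i(x)}\omega_\alpha(xy)f(xy)$. In $L^2$-norm, this function differs from $y\mapsto\omega_\alpha(y)\sum_x\overline{b_i(x)}f(xy)$ by at most
\[
  \|f\|_\infty\sum_x|b_i(x)|\,\|\lambda(x^{-1})\omega_\alpha-\omega_\alpha\|_2.
\]
Moreover, $\sum_i\|b_i\ast(\omega_\alpha f)\|_2^2\leq\|f\|_\infty^2$ because $\sum_ib_i^2\leq1$. Hence (\ref{bessel}) eventually holds for all $f$.
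\end{proof}

With $b_i$ and $\nu$ as above, define a compactly supported measure $\kappa_d$ on $G\times G$ by
\[
  \langle u,\kappa_d\rangle:=\sum_{i=1}^d\sum_{x,x'}b_i(x)\overline{b_i(x')}\int u(xy,x'y)\,d\nu(y).
\]
Elements of $OA_p(G)\Tensor OA_p(G)$ define functions in ${\cal C}_0(G\times G)$, contractively, so that $\kappa_d$ acts on them.

\begin{proposition}\label{small}
For $p\in(1,2]$, the norm of $\kappa_d$ on $OA_p(G)\Tensor OA_p(G)$ is at most $4(2/d)^{1/p'}$.
\end{proposition}

\begin{proof}
Consider the $4$-linear form
\[
  Q(\xi_1,\eta_1,\xi_2,\eta_2):=\langle\phi_1\otimes\phi_2,\kappa_d\rangle,
  \qquad\text{where}\quad\phi_l(x):=\langle\lambda(x)\eta_l,\xi_l\rangle.
\]
For $r\in[1,2]$, let $Q_r$ be the supremum over $n$ of the norms of its amplifications
\[
  \M_n(OL^r(G))\times\M_n(OL^{r'}(G))\times\M_n(OL^r(G))\times\M_n(OL^{r'}(G))\to\M_{n^4}.
\]
Since $\Tensor$ is associative and preserves complete quotient maps (\cite[Section 7.1]{ER}), the norm in question is $Q_p$.

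\emph{The case $r=1$.} For matrix arguments of norm at most one, $\phi_1$ and $\phi_2$ are continuous functions from $G$ into the unit ball of $\M_{n^2}$. The value of the amplified form is
\[
  Z=\sum_i\int\Big(\sum_xb_i(x)\phi_1(xy)\Big)\otimes\Big(\sum_x\overline{b_i(x)}\phi_2(xy)\Big)\,d\nu(y).
\]
Given unit vectors $v,w\in\C^{n^4}$, apply (\ref{bessel}) to the functions $(1\otimes\phi_2)v$ and $(\phi_1^\ast\otimes1)w$. The Cauchy--Schwarz inequality then gives $|(Zv\,|\,w)|\leq4$. Hence $Q_1\leq4$.

\emph{The case $r=2$.} Put $B_i:=\lambda_2(b_i)$. Since $\phi_2(x)=\langle\lambda(x^{-1})\xi_2,\eta_2\rangle$ and $b_i^\ast=b_i$, we have
\[
  Q(\xi_1,\eta_1,\xi_2,\eta_2)=\langle S(\eta_1\otimes\xi_2),\xi_1\otimes\eta_2\rangle,
  \quad\text{where}\quad S:=\sum_i\int B_i\lambda(y)\otimes\lambda(y^{-1})B_i\,d\nu(y).
\]
The map $OL^2(G)\Tensor OL^2(G)\to OL^2(G\times G)$ is completely contractive, and its target is homogeneous and self-dual. Therefore $Q_2\leq\|S\|$. Now write
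\[
  S=\sum_i(B_i^{1/2}\otimes1)S_i(1\otimes B_i)\qquad\text{with}\qquad
  S_i:=\int B_i^{1/2}\lambda(y)\otimes\lambda(y^{-1})\,d\nu(y).
\]
By (\ref{average}),
\[
  \|S_iv\|^2\leq\int\|(B_i^{1/2}\lambda(y)\otimes1)v\|^2\,d\nu(y)\leq\frac2d\|v\|^2\qquad(v\in L^2(G\times G)).
\]
As $\sum_iB_i\leq1$ and $\sum_iB_i^2\leq1$, we conclude that $Q_2\leq\max_i\|S_i\|\leq(2/d)^{1/2}$.

For $p\in(1,2)$, put $\theta:=2/p'$. By reiteration, $OL^p(G)=(OL^1(G),OL^2(G))_\theta$ and $OL^{p'}(G)=(OL^\infty(G),OL^2(G))_\theta$. Multilinear interpolation at each matrix level yields $Q_p\leq Q_1^{1-\theta}Q_2^\theta\leq4(2/d)^{1/p'}$.
\end{proof}

\begin{theorem}\label{amen}
For a locally compact group $G$ and $p\in(1,\infty)$, the following are equivalent:
\begin{items}
\item $G$ is virtually abelian.
\item $A_p(G)$ is amenable.
\item $OA_p(G)$ is amenable.
\item $OA_p(G)$ is operator amenable.
\end{items}
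\end{theorem}

\begin{proof}
If (i) holds, then $A(G)$ is amenable (\cite{LLW}) and embeds continuously and densely into $A_p(G)$. Amenability passes along continuous homomorphisms with dense range. This gives (i) $\Longrightarrow$ (ii) $\Longrightarrow$ (iii), and (iii) $\Longrightarrow$ (iv) was noted above.

(iv) $\Longrightarrow$ (i): Using $\phi\mapsto\check\phi$, we may suppose that $p\leq2$. Let $(u_\alpha)$ be an approximate diagonal, bounded by $C$. By Theorem \ref{known}(iii), $G$ is amenable. For each $\phi\in OA_p(G)$, we have
\[
  (\phi(s)-\phi(t))u_\alpha(s,t)\to0\qquad\text{and}\qquad\phi(s)u_\alpha(s,s)\to\phi(s),
\]
uniformly in $s,t\in G$. Since $OA_p(G)$ is dense in ${\cal C}_0(G)$, it follows that $u_\alpha\to1$ uniformly on compact subsets of the diagonal, and that $u_\alpha\to0$ uniformly on compact subsets of its complement.

Assume that $G$ is not virtually abelian. For each $d\in\N$, Lemma \ref{partition} and Proposition \ref{small} then give
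\[
  \gamma\leq\sum_{i=1}^d\|b_i\|_{\ell^2}^2=\lim_\alpha\langle u_\alpha,\kappa_d\rangle\leq4C(2/d)^{1/p'}.
\]
This is impossible for large $d$.
\end{proof}

\begin{corollary}
Let $G$ be amenable, but not virtually abelian. Then the identity $A(G)\to OA_2(G)$ is not completely bounded, where $A(G)$ has its operator space structure as the predual of $\VN(G)$.
\end{corollary}

\begin{proof}
By \cite{Rua}, $A(G)$ is operator amenable. A completely bounded identity map would carry an approximate diagonal for $A(G)$ to one for $OA_2(G)$.
\end{proof}

\begin{remark}
With the operator space structure of \cite{LNR}, $A_p(G)$ is operator amenable for every amenable $G$. By Theorem \ref{amen}, the inclusion of that operator space into $OA_p(G)$ also fails to be completely bounded for the groups in the corollary.
\end{remark}

\section*{Conclusion}

Among the amenable groups, the virtually abelian ones are singled out both by the extension of the multiplication theorem to the conjugate exponent and by the amenability of $A_p(G)$ or $OA_p(G)$. Theorem \ref{amen} holds without any restriction on $G$. On multiplication and inclusion, our results leave two questions open.
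\begin{enumerate}
\item Does Theorem \ref{range} hold for every amenable group? By Lemma \ref{outer} and Theorem \ref{asym}, only exponents $q$ strictly between $2$ and $p'$ are in doubt. By Propositions \ref{FC} and \ref{orbit}, a counterexample would have $\beta(G_d)<\infty$, and all its FC-subgroups would be virtually abelian.
\item Can $A_p(G)=A_{p'}(G)$ hold for a non-amenable group and some $p\neq2$? By Proposition \ref{general}, such a group would have an infinite discrete quotient whose amenable subgroups are of bounded finite order.
\end{enumerate}

\end{document}
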